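\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Di}{Div}
\DeclareMathOperator{\Hol}{Hol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\BR}{\mathbf R}\newcommand{\BC}{\mathbf C}
\newcommand{\BD}{\mathbf D}\newcommand{\BF}{\mathbf F}
\newcommand{\BI}{\mathbf I}\newcommand{\BT}{\mathbf T}
\newcommand{\Bf}{\mathbf f}\newcommand{\Bg}{\mathbf g}
\newcommand{\Bn}{\mathbf n}\newcommand{\Bu}{\mathbf u}
\newcommand{\Bv}{\mathbf v}\newcommand{\Bw}{\mathbf w}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}
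\newcommand{\CF}{\mathcal F}\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\FA}{\mathfrak A}\newcommand{\FB}{\mathfrak B}
\newcommand{\FX}{\mathfrak X}
\newcommand{\uhs}{\BR^N_+}\newcommand{\bdry}{\BR^N_0}
\newcommand{\al}{\alpha}\newcommand{\ga}{\gamma}\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}\newcommand{\ka}{\kappa}\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}\newcommand{\om}{\omega}\newcommand{\ph}{\varphi}
\newcommand{\te}{\theta}\newcommand{\Ga}{\Gamma}\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}\newcommand{\Si}{\Sigma}\newcommand{\Om}{\Omega}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Korteweg model with free boundary condition]
{Compressible fluid model of Korteweg type with free boundary condition:
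the exact range of coefficients and the optimal sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all real coefficients and all angles for which the half-space resolvent
problem of the Korteweg model with free boundary condition has $\CR$-bounded
solution operator families on a sector. The range of coefficients contains all
$\mu>0$, $\nu\geq0$, $\ka>0$, and it ends at a critical viscosity at which a
surface wave becomes unstable. The optimal angle is given by an equation of
Rayleigh type and can be strictly larger than in the whole space. We also find
the optimal lower bound for the modulus of the resolvent parameter, and we
treat surface tension.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Problem}
For $N\geq2$ write $x=(x',x_N)$, $\uhs=\{x_N>0\}$, $\bdry=\{x_N=0\}$, and
$\Bn=(0,\dots,0,-1)^{\mathsf T}$. We study the resolvent problem
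\begin{equation}\label{res}
\left\{\begin{aligned}
\la\rho+\di\Bu=d,\quad \la\Bu-\Di\BT(\rho,\Bu)&=\Bf&&\text{in $\uhs$},\\
\BT(\rho,\Bu)\Bn=\Bg,\quad \Bn\cdot\nabla\rho&=h&&\text{on $\bdry$},
\end{aligned}\right.
\end{equation}
for a density $\rho$ and a velocity $\Bu=(\Bu',u_N)$, where
\[
\BT(\rho,\Bu)=\mu\BD(\Bu)+(\nu-\mu)\di\Bu\,\BI-(\ga-\ka\De)\rho\,\BI,
\qquad \BD(\Bu)=(\pa_iu_j+\pa_ju_i).
\]
The viscosities $\mu,\nu$, the capillary coefficient $\ka$, and the derivative
$\ga$ of the pressure are real constants. Throughout we put $\al=\mu+\nu$.
The parameter $\la$ ranges over
\[
\Si_{\si,\de}=\{\la\in\BC\mid|\arg\la|<\pi-\si,\ |\la|>\de\}.
\]
System \eqref{res} comes from linearizing the free boundary problem for the
Korteweg model of Dunn and Serrin \cite{DS85} at a constant density, which has
been scaled to $1$.

We review what is known. Strong solutions were obtained in the whole space by
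Danchin and Desjardins \cite{DD01}, and under the non-slip condition by
Kotschote \cite{K08}. For the non-slip condition, Saito constructed
$\CR$-bounded solution operators for all positive $\mu,\nu,\ka$, in the
half-space for $\ga=0$, $\Re\la>0$ \cite{S21} and in general domains for large
$\la$ \cite{S20}. Kobayashi, Murata, and Saito \cite{KMS} proved resolvent
estimates for small $\la$ in bounded domains, and for $\Re\la\geq0$,
$|\la|\geq\de>0$, $\ga\geq0$ in exterior domains. For the slip condition see
Inna and Saito \cite{IS23}.

Problem \eqref{res} was solved by Saito \cite[Theorems 1.3 and 1.5]{S19} under
the hypothesis
\begin{equation}\label{old}
\mu,\nu,\ka>0,\qquad(\mu+\nu)^2\neq4\ka,\qquad\ka\neq\mu\nu.
\end{equation}
There $\si$ must exceed an unspecified angle obtained by compactness, and $\de$
must be large if $\ga\neq0$. The last two conditions in \eqref{old} exclude
multiple characteristic roots, and \cite[Remark 3.3]{S19} suggests that they
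are removable. Maryani and Murata added surface tension in the half-space
\cite{MM24} and in general domains \cite{MM25}. Both papers inherit \eqref{old}.

Our aim is to replace the hypotheses on the coefficients, on $\si$, and on
$\de$ by necessary and sufficient ones.

\subsection{Main results}
Fix $q\in(1,\infty)$. Function spaces are taken over $\uhs$ unless another
domain is shown, and square roots are principal values. We write $\CL(X,Y)$ for
bounded operators and $\Hol$ for holomorphic maps. A family $\CT\subset\CL(X,Y)$
is \emph{$\CR$-bounded} if
\[
\Big\|\sum_kr_kT_kf_k\Big\|_{L_q((0,1),Y)}\leq
C\Big\|\sum_kr_kf_k\Big\|_{L_q((0,1),X)}
\]
for all finite families $T_k\in\CT$, $f_k\in X$, where the $r_k$ are the
Rademacher functions. Put
$J^mv=(\nabla^mv,\la^{1/2}\nabla^{m-1}v,\dots,\la^{m/2}v)$. As in \cite{S19}, let
\begin{align*}
\BF&=(d,\Bf,\Bg,h)\in X_q=W^1_q\times L_q^N\times(W^1_q)^N\times W^2_q,\\
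\CF_\la\BF&=(d,\Bf,J^1\Bg,J^2h)\in\FX_q=W_q^1\times L_q^{2N^2+3N+1},\\
\CS_\la\rho&=(\nabla^3\rho,\la^{1/2}\nabla^2\rho,\la\rho)\in
\FA_q=L_q^{N^3+N^2}\times W^1_q,\\
\CT_\la\Bu&=J^2\Bu\in\FB_q=L_q^{N^3+N^2+N}.
\end{align*}
The following definition names the conclusion of the main theorems of \cite{S19}.

\begin{defi}\label{def:adm}
An open set $\Om\subset\BC\setminus(-\infty,0]$ is \emph{admissible} if there are
\[
\CA\in\Hol(\Om,\CL(\FX_q,W^3_q)),\qquad\CB\in\Hol(\Om,\CL(\FX_q,(W^2_q)^N))
\]
with two properties.
\begin{enumerate}[(1)]
\item For $\la\in\Om$ and $\BF\in X_q$, the pair
$(\CA(\la)\CF_\la\BF,\CB(\la)\CF_\la\BF)$ is the only solution of \eqref{res}
in $W^3_q\times(W^2_q)^N$.
\item For $n=0,1$, the families $(\la\pa_\la)^n(\CS_\la\CA(\la))$ and
$(\la\pa_\la)^n(\CT_\la\CB(\la))$, $\la\in\Om$, are $\CR$-bounded in
$\CL(\FX_q,\FA_q)$ and $\CL(\FX_q,\FB_q)$.
\end{enumerate}
\end{defi}

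Suppose for the moment that
\begin{equation}\label{pos}
\mu>0,\qquad\al>0,\qquad\ka>0.
\end{equation}
Let $c_1,c_2$ be the roots of $c^2-\al c+\ka$. Then
$\si^w=|\arg c_1|\in[0,\pi/2)$ is the whole space angle of \cite{S19}. With
$t_j=\sqrt{1+\la/c_j}$ set
\[
V(\la)=\frac{t_1t_2(t_1+t_2)}{t_1^2+t_1t_2+t_2^2-1},\qquad
H(z)=\frac{(z+2)^2}{4\sqrt{1+z}}.
\]
Note that $V$ depends on the coefficients only through $\al$ and $\ka$. Let $Z$
be the set of solutions $\la\in\Si_{\si^w,0}$ of
\begin{equation}\label{ray}
V(\la)=H(\la/\mu),
\end{equation}
and define
\[
\si_*=\sup\big(\{\si^w\}\cup\{\pi-|\arg\la|\mid\la\in Z\}\big).
\]

\begin{theo}[Optimal angle]\label{th:main}
Let $\mu,\nu,\ka,\ga$ be any real numbers and $\si\in(0,\pi/2)$. Then
$\Si_{\si,\de}$ is admissible for some $\de>0$ if and only if \eqref{pos} holds
and $\si>\si_*$.
\end{theo}

\begin{theo}[Exact range of coefficients]\label{th:range}
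For all $\al,\ka>0$ there is exactly one pair $(\tau,\mu_c)$ of positive numbers
such that $V(i\tau)=H(i\tau/\mu_c)$. Under \eqref{pos},
\[
\si_*<\pi/2\iff\mu<\mu_c(\al,\ka).
\]
Moreover $\mu_c>\max(\al,\sqrt{\ka/6})$, and $\mu_c\to\al$ as $\ka\to0$.
\end{theo}

Thus an admissible sector with $\si<\pi/2$ exists precisely when
\[
\ka>0,\qquad\mu+\nu>0,\qquad0<\mu<\mu_c(\mu+\nu,\ka).
\]
This covers all $\mu,\ka>0$, $\nu\geq0$, and all $\nu>-\mu$ if $\ka\geq6\mu^2$.
No negative $\nu$ is allowed for every $\ka>0$.

To describe the possible $\de$ we need the boundary symbol for general $\ga$.
Let $\mu,\ka>0$ and
\[
P(\xi,\la)=\la^2+(\al\la+\ga)|\xi|^2+\ka|\xi|^4.
\]
Let $\CU_0$ be the set of $(\la,\ga)\in(\BC\setminus(-\infty,0])\times\BR$ with
$P(\xi,\la)\neq0$ for all $\xi\in\BR^N$. For such a pair and $A\geq0$, the even
polynomial
\begin{equation}\label{quartic}
\ka(t^2-A^2)^2-(\al\la+\ga)(t^2-A^2)+\la^2
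\end{equation}
has no root in $i\BR$. So it has two roots $t_1,t_2$, possibly equal, with
positive real part. Put $S=t_1+t_2$, $p=t_1t_2$, $\om=\sqrt{A^2+\la/\mu}$, and
\begin{equation}\label{Lam}
U=\frac{S^2-p-A^2}{pS},\qquad
\La(A,\la,\ga)=\frac{(\la+2\mu A^2)^2U-4\mu^2A^2\om}{\la}.
\end{equation}
We call $(\la,\ga)\in\CU_0$ \emph{regular} if $\La(A,\la,\ga)\neq0$ for all
$A\geq0$. The set of regular pairs is denoted by $\CU$.

\begin{theo}[Optimal radius]\label{th:radius}
Assume \eqref{pos} and $\si_*<\pi/2$.
\begin{enumerate}[$(1)$]
\item Let $\ga=0$ and $\si\in(\si_*,\pi/2)$. Then $\Si_{\si,\de}$ is admissible
for every $\de>0$. So is $\Si_{\si,0}$, provided that the norm of the factor
$W^1_q$ of $\FX_q$ and of $\FA_q$ is replaced by $\|\nabla\cdot\|_{L_q}$ in the
$\CR$-bounds.
\item Let $\ga\in\BR$ and $\de>0$. The number
\[
\la_*=\max\{|\la|\mid\Re\la\geq0,\ (\la,\ga)\notin\CU\}
\]
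exists, and $\Si_{\si,\de}$ is admissible for some $\si\in(0,\pi/2)$ if and only
if $\de>\la_*$.
\item If $\nu\geq0$ and $\ga\geq0$, then $\la_*=0$. If $\nu>0>\ga$, then
$|\ga|/(\al+2\sqrt\ka)\leq\la_*\leq|\ga|/\nu$.
\end{enumerate}
\end{theo}

One might expect that $\si_*=\si^w$ for positive coefficients. The next theorem
shows that, for fixed $\mu$ and $\nu$, this is true for large $\ka$ and false
for small $\ka$. Solutions are counted with multiplicity.

\begin{theo}[Comparison with the whole space]\label{th:angle}
Assume \eqref{pos}.
\begin{enumerate}[$(1)$]
\item Let $\al^2\geq4\ka$, so that $\si^w=0$. Order the roots as $c_1\leq c_2$
and put $m=\al\ka/(\al^2-\ka)$. Then $Z$ has two points or none. It is empty,
that is, $\si_*=0$, if and only if $2\mu=c_1$ or \eqref{ray} has at least two
solutions in $(-\min(\mu,m),0)$. The second alternative requires
$7/8<\mu/m<10/9$.
\item For each $\te_0\in(0,\pi/2)$ there is $c>0$ such that $\si_*=\si^w$
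whenever $\si^w\geq\te_0$ and $\mu\leq c\sqrt\ka$.
\end{enumerate}
\end{theo}

Finally let $s>0$ be a surface tension coefficient. As in \cite{MM24}, add an
unknown $\eta\in W_q^{3-1/q}(\bdry)$ and a datum $\zeta\in W_q^{2-1/q}(\bdry)$,
and replace $\BT\Bn=\Bg$ in \eqref{res} by
\begin{equation}\label{st}
\BT(\rho,\Bu)\Bn-s(\De'\eta)\Bn=\Bg,\qquad\la\eta-\Bu\cdot\Bn=\zeta
\qquad\text{on $\bdry$},
\end{equation}
where $\De'$ is the Laplacian in $x'$. In Definition \ref{def:adm} the operators
now act on $(\CF_\la\BF,\zeta)$. There is a third one giving $\eta$, and
property (2) is also required of
$(\eta,\la\eta)\in W_q^{3-1/q}(\bdry)\times W_q^{2-1/q}(\bdry)$.

\begin{theo}[Surface tension]\label{th:st}
For every $s>0$, Theorem $\ref{th:main}$ holds for the problem with \eqref{st},
with the same $\si_*$.
\end{theo}

\begin{rema}
(1) Let $\nu=\mu$ and $\ka=\mu^2$. All three characteristic roots coincide, and
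both exclusions in \eqref{old} are violated. With $z=1+\la/\mu$, equation
\eqref{ray} reads $8z^2=(3z-1)(z+1)^2$, or $(z-1)(3z^2+1)=0$. Hence
$Z=\{\mu(-1\pm i/\sqrt3)\}$ and $\si_*=\pi/6$, whereas $\si^w=0$.

(2) In general $\si_*$ and $\mu_c$ are determined by the algebraic equation
\eqref{ray}, and we do not have closed formulas for them. They do not depend on
$N$, $q$, or $\ga$. General domains are not treated here.
\end{rema}

The plan is as follows. Section \ref{sec:whole} solves a slip problem by
reflection. Section \ref{sec:half} shows that the free boundary condition is
reached from it by inverting the scalar symbol $\La$. Only $t_1+t_2$ and
$t_1t_2$ occur, so multiple roots need no separate treatment. Section
\ref{sec:tec} shows that regularity is necessary and sufficient for the
estimates. Sections \ref{sec:main}--\ref{sec:st} prove the theorems.

The whole space formulas, the energy identity, and the duality argument are
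adapted from \cite{S19}, and reflection is used for this system in \cite{S21}.
The use of homogeneity and compactness is standard for parameter-elliptic
problems \cite{DHP03}. The decomposition into potentials and the counting of
roots in a slit plane follow the classical theory of Rayleigh waves \cite{A73}.

\section{Whole space problem and slip problem}\label{sec:whole}
In Sections \ref{sec:whole}--\ref{sec:tec} we assume $\mu,\ka>0$ unless stated
otherwise. A set $\Ga$ of pairs $(\la,\ga)$ is \emph{uniformly regular} if the
points $(\la,\ga)/|\la|$ lie in a compact subset of $\CU$. Fix such a $\Ga$.
On $\Ga$ we have $|\ga|\leq C|\la|$, and $|\arg\la|$ stays away from $\pi$.

Let $Av$ and $Bv$ be tuples of $L_q$ functions that depend linearly on $v$ and
depend on $(\la,\ga)$. We write $Av\lesssim Bv$ if
\[
\Big\|\Big(\sum_k|A(\la_k,\ga_k)v_k|^2\Big)^{1/2}\Big\|_{L_q}\leq
C\Big\|\Big(\sum_k|B(\la_k,\ga_k)v_k|^2\Big)^{1/2}\Big\|_{L_q}
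\]
for all finite families $(\la_k,\ga_k)\in\Ga$ and $v_k$. The relation is
transitive, and bounded scalar factors may be inserted on the left. By
Khinchine's inequality, $Tf\lesssim f$ says that $T$ is $\CR$-bounded on $L_q$.
We use the following result \cite[Theorem 3.3]{ES13}.

\begin{lemm}\label{le:mik}
Let a family of functions $a\in C^\infty(\BR^n\setminus\{0\})$ satisfy
$|\pa^\beta a(\xi)|\leq C_\beta|\xi|^{-|\beta|}$ for all $\beta$, with common
constants. Then the Fourier multipliers $a(D)$ form an $\CR$-bounded family in
$\CL(L_q(\BR^n))$.
\end{lemm}

By Fubini's theorem the lemma also applies to multipliers $a(D')$ in the
variable $x'$ acting on $L_q(\uhs)$.

\begin{lemm}\label{le:whole}
For $(\la,\ga)\in\Ga$ and $(d,\Bf)\in W^1_q(\BR^N)\times L_q(\BR^N)^N$, the two
differential equations of \eqref{res} have a solution in
$W^3_q(\BR^N)\times W^2_q(\BR^N)^N$ with
$(J^2\nabla\rho,J^2\Bu)\lesssim(\nabla d,\Bf)$. If $d,\Bf'$ are even and $f_N$
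is odd in $x_N$, then $\rho,\Bu'$ are even and $u_N$ is odd.
\end{lemm}

\begin{proof}
A solution is given by
\begin{align*}
\wh\rho&=P^{-1}\{(\la+\al|\xi|^2)\wh d-i\xi\cdot\wh\Bf\},\\
\wh\Bu&=-\frac{\ga+\ka|\xi|^2}{P}\,i\xi\wh d+\frac1{\la+\mu|\xi|^2}
\Big(\wh\Bf-\frac{\nu\la+\ga+\ka|\xi|^2}{P}\,\xi(\xi\cdot\wh\Bf)\Big).
\end{align*}
Give $\xi$ the weight $1$ and $\la,\ga$ the weight $2$. Then $P$ and
$\la+\mu|\xi|^2$ are homogeneous. They do not vanish for $(\la,\ga)\in\CU$, nor
for $(\la,\ga)=(0,0)$, $\xi\neq0$. By compactness,
$|P|\geq c(|\la|+|\xi|^2)^2$ and $|\la+\mu|\xi|^2|\geq c(|\la|+|\xi|^2)$ on
$\Ga$. The symbols of $(\nabla d,\Bf)\mapsto(J^2\nabla\rho,J^2\Bu)$ are rational
and homogeneous of degree $0$ with these denominators, so Lemma \ref{le:mik}
applies. Also $\rho=(d-\di\Bu)/\la\in L_q(\BR^N)$. The parities can be read off
from the formulas.
\end{proof}

From now on the hat denotes the Fourier transform in $x'$, and $A=|\xi'|$,
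$B=\sqrt{\la+A^2}$. Superscripts $e$ and $o$ denote even and odd extensions.

\begin{lemm}\label{le:Q}
Define $Q$ by $\wh{Qg}=B^{-1}e^{-Bx_N}\wh g(\xi',0)$. Then $-\pa_NQg=g$ on
$\bdry$, and $J^{m+1}Qg\lesssim J^mg$ for $g\in W^m_q$, $m=1,2$.
\end{lemm}

\begin{proof}
The distribution $\pa_Ng^o-(\pa_Ng)^e$ is $2g(x',0)$ times the Dirac mass at
$x_N=0$. Hence $Qg$ is the restriction to $\uhs$ of
\[
\pa_N(\la-\De)^{-1}g^o-(\la-\De)^{-1}(\pa_Ng)^e .
\]
Each component of $J^2$ other than $\pa_N^2$ contains a factor $\la^{1/2}$ or
$\pa_j$ with $j<N$. In the first term this factor can be moved onto $g$. So
Lemma \ref{le:mik} bounds these components by $J^1g$. The remaining one is
$\pa_N^2Qg=(\la-\De')Qg$. For $m=2$, apply the case $m=1$ to $\la^{1/2}g$ and to
$\pa_jg$, $j<N$, and use $\pa_N^3Qg=(\la-\De')\pa_NQg$.
\end{proof}

The \emph{slip problem} is \eqref{res} with the condition $(\BT\Bn)_N=g_N$
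replaced by $u_N=k$ on $\bdry$, where $k\in W^2_q$ is given.

\begin{lemm}\label{le:slip}
For $(\la,\ga)\in\Ga$ the slip problem has a solution in $W^3_q\times(W^2_q)^N$,
given by a bounded linear operator whose formula does not involve $q$, with
\[
(J^2\nabla\rho,J^2\Bu)\lesssim(\nabla d,\Bf,J^1\Bg',J^2h,J^2k).
\]
\end{lemm}

\begin{proof}
The functions $\rho^0=Qh$, $u^0_N=k$, and $u^0_j=Q(\mu^{-1}g_j+\pa_jk)$ for
$j<N$ satisfy the boundary conditions. Put
\[
d^1=d-\la\rho^0-\di\Bu^0,\qquad\Bf^1=\Bf-\la\Bu^0+\Di\BT(\rho^0,\Bu^0).
\]
By Lemma \ref{le:Q}, $(J^3\rho^0,J^2\Bu^0,\nabla d^1,\Bf^1)$ obeys the stated
bound. Extend $f^1_N$ oddly, and extend $d^1$ and the other components of
$\Bf^1$ evenly. Let $(\rho^1,\Bu^1)$ be the solution from Lemma \ref{le:whole}.
By parity, $\pa_N\rho^1$, $u_N^1$, and $\pa_Nu_j^1$ for $j<N$ vanish on $\bdry$.
Thus $(\rho^0+\rho^1,\Bu^0+\Bu^1)$ is the desired solution.
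\end{proof}

\section{Representation formulas for the half-space problem}\label{sec:half}
In this section $\nabla=(i\xi',\pa_N)$ and $\De=\pa_N^2-A^2$ act on functions
of $x_N>0$.

\begin{lemm}\label{le:ode}
Let $(\la,\ga)\in\CU_0$, $\xi'\in\BR^{N-1}$, and $k\in\BC$. The transformed slip
problem with $u_N(0)=k$ and all other data zero has exactly one solution in
$W_2^3(0,\infty)\times W_2^2(0,\infty)^N$. This solution and its derivatives
decay exponentially, $\Bu'$ is a multiple of $\xi'$, and
\[
(\BT(\rho,\Bu)\Bn)_N(0)=\La(A,\la,\ga)\,k.
\]
\end{lemm}

\begin{proof}
Put $\psi=(\al\la+\ga-\ka\De)\rho$ and $\Bw=\Bu+\la^{-1}\nabla\psi$. As
$\di\Bu=-\la\rho$, the momentum equation reads
$\la\Bu-\mu(\De\Bu-\nabla\di\Bu)+\nabla\psi=0$, and its divergence is
$\De\psi=\la^2\rho$. The differential equations are therefore equivalent to
\begin{gather*}
\rho=\la^{-2}\De\psi,\qquad\Bu=\Bw-\la^{-1}\nabla\psi,\\
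(\la-\mu\De)\Bw=0,\qquad\di\Bw=0,\qquad
\{\ka\De^2-(\al\la+\ga)\De+\la^2\}\psi=0.
\end{gather*}
Square integrability means that $\Bw=\Bw(0)e^{-\om x_N}$ and
$(\pa_N^2+S\pa_N+p)\psi=0$. Then
$\pa_N\De\psi=(S^2-p-A^2)\pa_N\psi+pS\psi$. So $\pa_N\rho(0)=0$ is equivalent to
$\psi(0)=-U\pa_N\psi(0)$.

Let $y=\la^{-1}\pa_N\psi(0)$. The condition $\di\Bw=0$ and the remaining
boundary conditions are
\[
i\xi'\cdot\Bw'(0)=\om w_N(0),\qquad w_N(0)=k+y,\qquad\om\Bw'(0)=i\xi'(k-y).
\]
They give $\om^2(k+y)=-A^2(k-y)$. Hence they have a unique solution, and
\[
y=-\frac{\la+2\mu A^2}{\la}k,\qquad w_N(0)=-\frac{2\mu A^2}{\la}k,\qquad
\psi(0)=(\la+2\mu A^2)Uk.
\]
Finally
$(\BT\Bn)_N=2\mu\,i\xi'\cdot\Bu'+\psi=2\mu\om w_N+(1+2\mu A^2/\la)\psi$,
which equals $\La k$ at $x_N=0$.
\end{proof}

\begin{lemm}\label{le:symbol}
The cone $\CU$ is open. On a uniformly regular set,
\[
|\pa_{\xi'}^\beta\La(|\xi'|,\la,\ga)^{-1}|\leq
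C_\beta(|\la|^{1/2}+|\xi'|)^{-1}|\xi'|^{-|\beta|}\qquad\text{for all $\beta$}.
\]
\end{lemm}

\begin{proof}
Let $\CO$ be the set of $(A,\la,\ga)\in[0,\infty)\times\BC\times\BR$ for which
\eqref{quartic} has no root in $i\BR$ and $A^2+\la/\mu\notin(-\infty,0]$. It is
relatively open. The sums $t_1+t_2$ and $t_1^2+t_2^2$ are contour integrals
involving the logarithmic derivative of \eqref{quartic}, so $S$ and $p$ are
analytic on $\CO$. Since $(t_1^2-A^2)(t_2^2-A^2)=\la^2/\ka$,
\begin{equation}\label{1-U}
1-AU=\frac{(t_1-A)(t_2-A)(S+A)}{pS}=\frac{\la^2(S+A)}{\ka pS(p+AS+A^2)}.
\end{equation}
Together with $\om-A=\la/(\mu(\om+A))$ this gives
\[
\La=(\la+4\mu A^2)U-\frac{4\mu A^2}{\om+A}
-\frac{4\mu^2A^3\la(S+A)}{\ka pS(p+AS+A^2)}.
\]
No denominator vanishes on $\CO$, because $p+AS+A^2=(t_1+A)(t_2+A)$. Thus $\La$
is analytic on $\CO$, and
\begin{equation}\label{hom}
\La(1,0,0)=2\mu,\qquad\La(RA,R^2\la,R^2\ga)=R\La(A,\la,\ga)\quad(R>0).
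\end{equation}
It follows that $(\la,\ga)$ is regular exactly when the compact arc
\[
\{(A,(1-A^2)\la,(1-A^2)\ga)\mid0\leq A\leq1\}
\]
lies in the open set $\CO\cap\{\La\neq0\}$. So $\CU$ is open. The arcs belonging
to a compact subset of $\CU$ have compact union. By \eqref{hom} we get
$|\pa_A^j\La^{-1}|\leq C_j(|\la|^{1/2}+A)^{-1-j}$, and the chain rule completes
the proof.
\end{proof}

\begin{lemm}\label{le:Z}
Assume \eqref{pos} and let $\la\in\Si_{\si^w,0}$. Then $(\la,0)$ is regular if
and only if the ray $\{R\la\mid R>0\}$ does not meet $Z$. Consequently, for
$\si\in(0,\pi/2]$, we have $\si>\si_*$ if and only if $(\la,0)$ is regular for
all $\la\neq0$ with $|\arg\la|\leq\pi-\si$.
\end{lemm}

\begin{proof}
For $\ga=0$ we have $P=(\la+c_1|\xi|^2)(\la+c_2|\xi|^2)$ and
$t_j^2=A^2+\la/c_j$. So $(\la,0)\in\CU_0$. At $A=0$ we have
$S^2-p=\la(\al+\sqrt\ka)/\ka$, whence $\La=\la U\neq0$. At $A=1$ we have
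$U=1/V$ and
\begin{equation}\label{LamH}
\la\La(1,\la,0)=4\mu^2\om\{U(\la)H(\la/\mu)-1\}.
\end{equation}
Now \eqref{hom} gives the first assertion. The second follows because $\CU$ is
an open cone that does not contain $(-c_1,0)$.
\end{proof}

\begin{lemm}\label{le:energy}
Let $\nu\geq0$, $\Re\la\geq0$, $\la\neq0$, and $(\la,\ga)\notin\CU$. Then $\la$
is real and $\nu\la+\ga<0$.
\end{lemm}

\begin{proof}
Suppose that $P(\xi,\la)=0$. Then $\xi\neq0$. A non-real root $\la$ would have
real part $-\al|\xi|^2/2<0$, and a positive root satisfies $\al\la+\ga<0$.

Otherwise $\La(A,\la,\ga)=0$ for some $A$. Take the solution of Lemma
\ref{le:ode} with $\xi'=(A,0,\dots,0)$ and $k=1$. It satisfies $\BT\Bn=0$ at
$x_N=0$. Testing the momentum equation with $\overline\Bu$ gives, with norms in
$L_2(0,\infty)$,
\begin{gather*}
\la\|\Bu\|^2+\mu D+\nu|\la|^2\|\rho\|^2
+\overline\la(\ga\|\rho\|^2+\ka\|\nabla\rho\|^2)=0,\\
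D=\|iAu_1-\pa_Nu_N\|^2+\|\pa_Nu_1+iAu_N\|^2.
\end{gather*}
If $D=0$, then $\pa_N^2u_N=A^2u_N$. This forces $A>0$, $u_N=e^{-Ax_N}$, and
$\la\rho=2Ae^{-Ax_N}$, contrary to $\pa_N\rho(0)=0$. So $D>0$. If
$\Im\la\neq0$, the imaginary part of the identity gives
$\ga\|\rho\|^2+\ka\|\nabla\rho\|^2=\|\Bu\|^2$, and then the real part of the
left side is positive. Hence $\la>0$, and the identity yields $\nu\la+\ga<0$.
\end{proof}

\section{Technical lemmas}\label{sec:tec}
\subsection{Solution operators for regular pairs}

\begin{prop}\label{pr:est}
Let $\Ga$ be uniformly regular. For $(\la,\ga)\in\Ga$ and $\BF\in X_q$, problem
\eqref{res} has a unique solution in $W^3_q\times(W^2_q)^N$, and
\begin{equation}\label{est}
(J^2\nabla\rho,J^2\Bu)\lesssim(\nabla d,\ga\la^{-1/2}d,\Bf,J^1\Bg,J^2h).
\end{equation}
If all data other than $g_N$ vanish, then
\begin{equation}\label{trace}
u_N=\La^{-1}(D')g_N\qquad\text{on $\bdry$}.
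\end{equation}
\end{prop}

\begin{proof}
Let $(\rho^1,\Bu^1)$ be the solution from Lemma \ref{le:slip} with $k=0$, and put
$r=g_N-(\BT(\rho^1,\Bu^1)\Bn)_N\in W^1_q$. Since
\[
\la^{1/2}\ga\rho^1=\ga\la^{-1/2}d-(\ga/\la)\la^{1/2}\di\Bu^1,
\]
the tuple $J^1r$ is bounded by the right side of \eqref{est}. Set
$k=(B/\La)(D')Qr$. Lemmas \ref{le:mik}, \ref{le:Q}, and \ref{le:symbol} give
$J^2k\lesssim J^1r$. Let $(\rho^2,\Bu^2)$ be the solution from Lemma
\ref{le:slip} with this $k$ and all other data zero.

If $r\in W^1_q\cap W^1_2$, this solution lies also in $W^3_2\times(W^2_2)^N$, and
$\wh k(\xi',0)=\La^{-1}\wh r(\xi',0)$. Lemma \ref{le:ode} then applies for almost
every $\xi'$ and gives
\[
(\BT(\rho^2,\Bu^2)\Bn)_N=r,\qquad u_N^2=\La^{-1}(D')r\qquad\text{on $\bdry$}.
\]
By density these identities hold for all $r\in W^1_q$. So
$(\rho^1+\rho^2,\Bu^1+\Bu^2)$ solves \eqref{res} and satisfies \eqref{est} and
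\eqref{trace}.

Now let $(\rho,\Bu)$ solve \eqref{res} with $\BF=0$. Given
$\ph\in C_0^\infty(\uhs)^N$, let $(\te,\Bv)$ be a solution with data
$(0,\ph,0,0)$ for the exponent $q/(q-1)$. With the bilinear pairing on $\uhs$,
integration by parts gives
\[
(\Bu,\ph)=\la(\Bu,\Bv)+\tfrac\mu2(\BD(\Bu),\BD(\Bv))+(\nu-\mu)(\di\Bu,\di\Bv)
+\la\ga(\rho,\te)+\la\ka(\nabla\rho,\nabla\te).
\]
The right side is symmetric in the two solutions. Exchanging them shows that it
equals $(\Bv,0)=0$. Hence $\Bu=0$ and $\rho=-\la^{-1}\di\Bu=0$.
\end{proof}

\begin{coro}\label{co:adm}
Let $\Om$ be open and let $\Om\times\{\ga\}$ be uniformly regular. If
$0\notin\overline\Om$, then $\Om$ is admissible. If $\ga=0$, then $\Om$ is
admissible in the modified sense of Theorem $\ref{th:radius}\,(1)$, even when
$0\in\overline\Om$.
\end{coro}

\begin{proof}
We first construct left inverses of $J^1$ and $J^2$. For $l=0,1,2$ extend $v$ to
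$x_N<0$ by
\[
E_lv(x)=3(-1)^lv(x',-x_N)-2(-2)^lv(x',-2x_N).
\]
Then $\pa_N^lE_0v=E_l\pa_N^lv$ for $v\in W^l_q$. For $v\in W^1_q$ and
$v\in W^2_q$, respectively,
\begin{align*}
E_0v&=(\la-\De)^{-1}\Big\{\la^{1/2}E_0(\la^{1/2}v)
-\sum_{j<N}\pa_jE_0(\pa_jv)-\pa_NE_1(\pa_Nv)\Big\},\\
E_0v&=(\la-\De)^{-1}\Big\{E_0(\la v)-\sum_{j<N}E_0(\pa_j^2v)-E_2(\pa_N^2v)\Big\}.
\end{align*}
On the right, replace the components of $J^mv$ by those of an arbitrary $L_q$
tuple $G$, and restrict to $\uhs$. This defines holomorphic operators
$\Pi_m(\la)$ into $W_q^m$ with $\Pi_mJ^mv=v$. By Lemma \ref{le:mik},
$J^m\Pi_mG\lesssim G$.

Let $\mathcal P(\la)$ be the solution operator of Proposition \ref{pr:est}.
After $\Bg,h$ are replaced by their traces, it is the inverse of an isomorphism
that is affine in $\la$. So it is holomorphic. Define
\[
(\CA(\la),\CB(\la))(d,\Bf,G_1,G_2)=\mathcal P(\la)(d,\Bf,\Pi_1G_1,\Pi_2G_2).
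\]
The bounds for $n=0$ follow from \eqref{est}. When $0\notin\overline\Om$ we also
use $\la\rho=d-\la^{-1/2}(\la^{1/2}\di\Bu)$ and the boundedness of $\la^{-1/2}$.

As $\CU$ is open, the set $\{\la e^z\mid\la\in\Om,\ |z|<2\ep\}$ satisfies the
same hypotheses for small $\ep$. For $T=\CS_\la\CA$ or $\CT_\la\CB$ we have
\[
\la T'(\la)=\frac1{2\pi i}\int_{|z|=\ep}T(\la e^z)\frac{dz}{z^2},
\]
so Minkowski's inequality gives the bounds for $n=1$.
\end{proof}

\subsection{Failure of the estimate for other pairs}
Call a solution \emph{smooth} if it lies in $W^m_q$ for every $m$.

\begin{lemm}\label{le:weyl}
Let $\mu,\nu,\ka,\ga$ be real and $\la\neq0$. Suppose that
$\|\Bu\|_{L_q}\leq C\|\BF\|_{X_q}$ whenever $(\rho,\Bu)$ is a smooth solution of
\eqref{res}. Then $\la+\mu|\xi|^2\neq0$ and $P(\xi,\la)\neq0$ for all $\xi$. If
in addition $\mu,\ka>0$, then $(\la,\ga)$ is regular.
\end{lemm}

\begin{proof}
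If $\la+\mu|\xi|^2=0$, take $(\rho,\Bu)=(0,\Bv)e^{ix\cdot\xi}$ with
$0\neq\Bv\perp\xi$. If $P(\xi,\la)=0$, take
$(\rho,\Bu)=(1,i\la\xi/|\xi|^2)e^{ix\cdot\xi}$. These solve the homogeneous
differential equations. Multiply them by $\chi(x/R)$, where
$0\neq\chi\in C_0^\infty(\uhs)$. Then $\|\Bu\|_{L_q}=cR^{N/q}$, while the data
can be taken with $\Bg=0$, $h=0$, and $\|\BF\|_{X_q}=O(R^{N/q-1})$. This is a
contradiction as $R\to\infty$.

If $\mu,\ka>0$, we now know that $(\la,\ga)\in\CU_0$. Suppose that
$\La(|\xi'|,\la,\ga)=0$. Multiply the solution of Lemma \ref{le:ode} with $k=1$
by $e^{ix'\cdot\xi'}\chi(x'/R)$, where $0\neq\chi\in C_0^\infty(\BR^{N-1})$. The
product solves \eqref{res} with $\BF$ consisting of the terms in which $\chi$ is
differentiated. Again $\|\BF\|_{X_q}/\|\Bu\|_{L_q}=O(R^{-1})$.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:radius}}\label{sec:main}
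\subsection{Proof of Theorem \ref{th:main}}\label{ss:main}
Assume \eqref{pos} and $\si>\si_*$. By Lemma \ref{le:Z}, the compact set
$\{(\la,0)\mid|\la|=1,\ |\arg\la|\leq\pi-\si\}$ lies in the open set $\CU$. So
$\Si_{\si,\de}\times\{\ga\}$ is uniformly regular for large $\de$, and for all
$\de\geq0$ if $\ga=0$. Corollary \ref{co:adm} gives the sufficiency, and also
Theorem \ref{th:radius}\,(1).

Conversely, let $\Si_{\si,\de}$ be admissible. Let $\la\in\Si_{\si,0}$, and let
$(\rho,\Bu)$ be a smooth solution of \eqref{res} with $\ga$ replaced by $0$. Then
$(R^{-1}\rho,\Bu)(Rx)$ solves \eqref{res} with parameters $(R^2\la,\ga)$ and data
\begin{equation}\label{scaled}
\big(Rd,\ R^2\Bf+\ga\nabla\rho,\ R\Bg-R^{-1}\ga\rho\Bn,\ h\big)(Rx).
\end{equation}
An $\CR$-bounded family is bounded. Apply this bound, divide by $R^{2-N/q}$, and
let $R\to\infty$. We obtain, with $C$ independent of $\la$,
\begin{equation}\label{limit}
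\|(\nabla^3\rho,J^2\Bu)\|_{L_q}\leq C\|(\nabla d,\Bf,J^1\Bg,J^2h)\|_{L_q}.
\end{equation}
Changing $\la$ to $\la'$ changes $\BF$ by $(\la'-\la)(\rho,\Bu,0,0)$. Hence
\eqref{limit} extends to the closure of $\Si_{\si,0}$.

Take $\la=0$ and functions in $C_0^\infty(\uhs)$. The choice $\Bu=0$ shows that
$\ka\neq0$, and the choice $\rho=0$, $\di\Bu=0$ shows that $\mu\neq0$. Lemma
\ref{le:weyl} at $(\la,\ga)=(1,0)$ then gives $\mu>0$ and $\ka>0$. If
$\al\leq0$, then $\la^2+\al\la+\ka$ has a non-zero root with $\Re\la\geq0$, which
the same lemma excludes. So \eqref{pos} holds, and $(\la,0)$ is regular for all
$\la\neq0$ in the closed sector. By Lemma \ref{le:Z}, $\si>\si_*$. \qed

\subsection{Proof of Theorem \ref{th:radius}}
Part (1) has been proved. The set of $\la$ in the definition of $\la_*$ is closed
and contains $0$. It is bounded by the first paragraph of Subsection
\ref{ss:main}. So $\la_*$ exists.

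Let $\de>\la_*$. Consider the points $(\la,\ga)/|\la|$ with $\Re\la\geq0$,
$|\la|\geq\de$, together with the points $(\la,0)$ with $\Re\la\geq0$, $|\la|=1$.
They form a compact subset of $\CU$, which stays in $\CU$ under small rotations
of $\la$. Therefore $\Si_{\si,\de}\times\{\ga\}$ is uniformly regular for some
$\si<\pi/2$, and Corollary \ref{co:adm} applies.

Let $0<\de\leq\la_*$ and $\si<\pi/2$. The closure of $\Si_{\si,\de}$ contains a
point $\la\neq0$ with $(\la,\ga)\notin\CU$. If $\Si_{\si,\de}$ were admissible,
the a priori estimate would extend to this point, contrary to Lemma
\ref{le:weyl}. This proves (2).

The upper bounds in (3) follow from Lemma \ref{le:energy}. For $\ga<0$, we have
$P(\xi,\la)=0$ when $\la=\sqrt\ka|\xi|^2=|\ga|/(\al+2\sqrt\ka)$, which gives the
lower bound. \qed

\section{Proof of Theorem \ref{th:range}}\label{sec:range}
We fix $\al,\ka>0$ and vary $\mu$. For $\mu>\al$ the energy identity gives no
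information. Instead we show that solutions of \eqref{ray} can cross the
imaginary axis in one direction only.

\subsection{Analysis of symbols}
In this section and the next, $A=1$ and $\ga=0$. Put $E=S^2-p-1$, so that
$V=1/U=pS/E$. Then
\begin{equation}\label{pSE}
p^2=1+\frac{\al\la+\la^2}\ka,\qquad S^2=2+\frac{\al\la}\ka+2p,\qquad
E=1+\frac{\al\la}\ka+p.
\end{equation}
Thus $E>0$ for $\la\geq0$, and
\begin{equation}\label{Ezero}
E=0\ \Longrightarrow\ (\al^2-\ka)\la+\al\ka=0.
\end{equation}
In particular $E$ can vanish only on the negative axis. If $c_1\neq c_2$, then
\begin{equation}\label{Usplit}
U=\frac1{c_2-c_1}\Big(\frac{c_2}{t_2}-\frac{c_1}{t_1}\Big).
\end{equation}
Differentiate and use $t_1^2-t_2^2=\la(c_2-c_1)/\ka$. This gives
$U'=-\la(S^2-p)/(2\ka p^3S)$, which holds for $c_1=c_2$ by continuity. Hence
\begin{equation}\label{K}
K:=\frac{\la V'(\la)}{V(\la)}=\frac{\la^2}{2\ka p^2}\Big(1+\frac1E\Big),\qquad
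K_0:=\frac{zH'(z)}{H(z)}=\frac{z(3z+2)}{2(z+1)(z+2)}.
\end{equation}

For $y>0$, the number $K_0(iy)$ is a positive multiple of $3y^3+i(4+7y^2)$. Its
argument $\ph_0$ therefore satisfies
\begin{equation}\label{phi0}
0<\ph_0<\pi/2,\qquad\cot\ph_0=3y^3/(4+7y^2).
\end{equation}
It follows that both
\[
|H(iy)|^4=\frac{(1+y^2/4)^4}{1+y^2}>1,\qquad
\arg H(iy)=2\arctan\frac y2-\frac12\arctan y\in\Big(0,\frac{3\pi}4\Big)
\]
are strictly increasing in $y$.

\begin{lemm}\label{le:V}
Let $\la=i\tau$ with $\tau>0$, put $x=\tau^2/\ka$, and suppose that
$|V(i\tau)|\geq1$. Then:
\begin{enumerate}[$(1)$]
\item $x>3/2$, and $|V|^4<4/3$ if $x\leq7/4$.
\item $-\pi/2<\arg V<\pi/2-\frac12\arctan(1/\sqrt2)$.
\item $\ph_1-\pi/2<\arg K<\ph_1$, where $\ph_1\in(0,\pi/2)$ and
$\cot\ph_1=(1-1/x)\tau/\al$.
\end{enumerate}
\end{lemm}

\begin{proof}
Write $p=a+ib$. We have $p=1$ at $\tau=0$ and $\Im p^2>0$ for $\tau>0$, so
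$a,b>0$. By \eqref{pSE}, $\al\tau/\ka=2ab$ and
\[
x=1+b^2-a^2,\qquad S^2=2(1+a)(1+ib),\qquad E=1+a+ib(1+2a).
\]
Eliminating $b$, we get
\begin{gather*}
|p|^2=2a^2-1+x,\qquad|S|^4=4(1+a)^2(a^2+x),\\
|E|^2=2a(1+a)(2a^2-1)+(1+2a)^2x.
\end{gather*}
Therefore $|pS|^4-|E|^4=xF(x)$, where
\[
F(x)=4(1+a)^2x^2+(4a^4+8a^3-12a^2-24a-9)x-4(4a^4+6a^3-3a-1).
\]
For fixed $a$ this function is convex, and
\begin{align*}
F(3/2)&=-10a^4-12a^3-9a^2-6a-\tfrac12<0,\\
F(7/4)&=-9a^4-10a^3-\tfrac{35}4a^2-\tfrac{11}2a+\tfrac12<\tfrac12.
\end{align*}
We have $x>x_0:=\max(0,1-a^2)$, and $F(x_0)<0$. The latter is clear for
$a\geq1$. For $a<1$ it follows from
$x_0F(x_0)=(1+a)^2\{4a^4-(1+a)^2\}<0$. So $F<0$ on $[x_0,3/2]$, and $|V|\geq1$
forces $x>3/2$. If $x\leq7/4$, then $F(x)<1/2$. Since $|E|^2\geq1+b^2\geq x$, we
get $|V|^4<1+1/(2x)<4/3$. This proves (1).

Next, $\arg V=\arg p+\frac12\arctan b-\arg E$, where $0<\arg p<\pi/2$ and
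$\arctan b<\arg E<\pi/2$. As $b^2>x-1>1/2$, (2) follows.

Finally, $\la^2/p^2$ is a positive multiple of $x-1+i\al x/\tau$, and
$-\pi/2<\arg(1+1/E)<0$. So (3) follows from \eqref{K}.
\end{proof}

\begin{lemm}\label{le:cross}
If $\tau,y>0$ and $V(i\tau)=H(iy)$, then $\Im\big(K(i\tau)/K_0(iy)\big)<0$.
\end{lemm}

\begin{proof}
For $\mu=\tau/y$ we have $i\tau\in Z$. Lemmas \ref{le:Z} and \ref{le:energy} show
that $\al-\mu<0$, that is, $\tau/\al>y$. Since $|V|=|H|>1$, Lemma \ref{le:V}
applies. We claim that
\[
1-\frac1x>\frac{3y^2}{4+7y^2}.
\]
If $x>7/4$, the number $3/7$ separates the two sides. If $x\leq7/4$, then
$|H(iy)|^4<4/3<27/16=|H(i\sqrt2)|^4$. So $y^2<2$, and $1/3$ separates the two
sides because $x>3/2$.

By the claim and \eqref{phi0}, $\cot\ph_1>\cot\ph_0$. Thus $\ph_1<\ph_0$ and
$-\pi<\arg K-\ph_0<0$.
\end{proof}

\subsection{The critical viscosity}
Let $I$ be the set of $\mu>0$ for which $Z$ contains a point with $\Re\la\geq0$.
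By Lemma \ref{le:Z}, $\si_*<\pi/2$ if and only if $\mu\notin I$.

\textbf{Step 1.} We show that $I=[\mu_c,\infty)$ for some $\mu_c>\al$. By Lemma
\ref{le:energy}, $I$ does not meet $(0,\al]$. As $\la\to\infty$ in
$\Re\la\geq0$, we have $V=O(|\la|^{1/2})$, while $|H(\la/\mu)|$ grows like
$|\la|^{3/2}$. Also $\La(1,0,0)=2\mu$. So, locally uniformly in $\mu$, the points
of $Z$ with $\Re\la\geq0$ stay away from $\infty$ and from $0$. Hence $I$ is
closed.

By \eqref{hom} and \eqref{LamH}, $V(\la)<H(\la/\mu)$ for small $\la>0$. Therefore
\begin{equation}\label{crit}
V(\la)>H(\la/\mu)\text{ for some }\la>0\ \Longrightarrow\ \mu\in I.
\end{equation}
Since $V(1)>1=H(0)$ by \eqref{1-U}, all large $\mu$ belong to $I$.

Let $\mu\in I$. A solution of \eqref{ray} with $\Re\la>0$ persists for nearby
$\mu$ by Hurwitz's theorem. If there is none, then by conjugation there is a
solution $i\tau$ with $\tau>0$. By Lemma \ref{le:cross} it is simple, and its
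continuation $\la(\mu)$ satisfies
\[
\mu\frac{d}{d\mu}\arg\la=\Im\frac1{1-K/K_0}<0.
\]
So it enters $\Re\la>0$ as $\mu$ increases. In both cases
$[\mu,\mu+\ep)\subset I$ for some $\ep>0$. As $I$ is closed,
$I=[\mu_c,\infty)$ with $\mu_c>\al$. By minimality, only the second case can
occur at $\mu_c$. Thus $V(i\tau)=H(i\tau/\mu_c)$ for some $\tau>0$.

\textbf{Step 2.} We show that $V(i\tau)=H(iy)$ has only one solution with
$\tau,y>0$. By Lemma \ref{le:V}\,(3), $\Re K>0$ wherever $|V(i\tau)|\geq1$. So
$\{\tau>0\mid|V(i\tau)|>1\}$ is an interval. On it define $y(\tau)$ by
$|H(iy)|=|V(i\tau)|$, and put $\chi(\tau)=\arg V(i\tau)-\arg H(iy(\tau))$. Since
$|\chi|<2\pi$, the solutions correspond to the zeros of $\chi$. At each zero,
\[
\tau\chi'=\Im K-\frac{\Re K}{\Re K_0}\Im K_0
=\frac{\Im(K\overline{K_0})}{\Re K_0}<0
\]
by Lemma \ref{le:cross}. Hence $\chi$ has at most one zero.

\textbf{Step 3.} At this solution, Lemma \ref{le:V}\,(2) gives
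$\arg H(iy)<1.27$, whereas $\arg H(3i)>1.34$. So $y<3$, and
$\mu_c^2=\ka x/y^2>\ka/6$.

Finally fix $\mu>\al$. Since $H(z)=1+z/2+O(z^2)$, there is $\la>0$ with
$\sqrt{1+\la/\al}>H(\la/\mu)$. As $\ka\to0$, one of the $c_j$ tends to $0$ and
the other to $\al$, so $V(\la)\to\sqrt{1+\la/\al}$. By \eqref{crit},
$\mu_c\leq\mu$ for small $\ka$. Thus $\mu_c\to\al$. \qed

\section{Proof of Theorem \ref{th:angle}}\label{sec:angle}
\subsection{Proof of (1)}
We count the solutions of $\Psi=1$, where
\[
\Psi(\la)=U(\la)H(\la/\mu),\qquad
\la\in\mathcal D=\BC\setminus(-\infty,-\min(\mu,c_1)].
\]
From $m=c_1c_2(c_1+c_2)/(c_1^2+c_1c_2+c_2^2)$ we see that $2c_1/3\leq m<c_1$.

\textbf{Step 1: boundary values.} By \eqref{1-U},
\[
G:=1-U=\Big(\frac1{t_1}-1\Big)\Big(\frac1{t_2}-1\Big)
\Big(1+\frac1{2-(1-t_1)-(1-t_2)}\Big).
\]
For $|\la|<c_1$, each factor is a power series in $-\la$ with non-negative
coefficients. So $G$ increases from $0$ to $\infty$ as $\la$ goes from $0$ to
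$-c_1$. Thus $U$ has exactly one zero there. It is simple, and it equals $-m$ by
\eqref{Ezero}. In particular
\begin{equation}\label{series}
G(\la)=\sum_{n\geq2}g_n(-\la/m)^n,\qquad g_n\geq0,\qquad\sum_ng_n=1.
\end{equation}
Using \eqref{Usplit} on $(-c_2,-c_1)$ and \eqref{Lam} on $(-\infty,-c_2)$, we
find the following limits from the upper half-plane:
\[
\begin{array}{c|cccc}
\la&(-\infty,-c_2)&(-c_2,-c_1)&(-c_1,-m)&(-m,0)\\\hline
\arg U&-\pi/2&\text{in }(0,\pi/2)&\pi&0
\end{array}
\]
Moreover $H(\la/\mu)$ is positive for $\la>-\mu$ and lies in $-i[0,\infty)$ for
$\la<-\mu$.

The function $H(\la/\mu)$ has order $-1/2$ at $-\mu$ and order $2$ at $-2\mu$.
The function $U$ has order $1$ at $-m$ and order $-1/2$ at $-c_j$, or $-3/2$ if
$c_1=c_2$. Even when some of these points coincide, the order of $\Psi$ at each
of them is non-zero. Also $\Psi\to\infty$ at infinity. Consequently no boundary
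value of $\Psi$ lies in $(0,\infty)$.

For $\ep$ in a compact subset of $(0,\infty)$, the solutions of $\Psi=\ep$ thus
stay in a compact subset of $\mathcal D$. By Rouch\'e's theorem, their number
$n_0$ does not depend on $\ep>0$.

\textbf{Step 2: computation of $n_0$.} As $\ep\to0$, the solutions approach $-m$
or $-2\mu$. If $m<\mu$, then $-m$ is a simple interior zero and contributes one
solution. If $m=\mu$, then $\Psi\sim C\sqrt{\la+\mu}$ with $C>0$, which again
contributes one.

In all other cases the zero $\la_0$ lies on the slit. On the upper side
$\Psi(\la_0+z)$ is analytic in $z^{1/2}$, and $\Psi(\la_0+z)\sim Cz^k$. The number
of nearby solutions in the upper half-plane is the number of multiples of $2\pi$
in $(\arg C,\arg C+k\pi)$, provided that neither endpoint is such a multiple.
Step 1 gives
\[
\begin{array}{l|c|c|c}
\text{zero}&k&\arg C&\text{number}\\\hline
-m,\quad\mu<m\neq2\mu&1&-\pi/2&1\\
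-2\mu,\quad2\mu\notin\{m,c_1,c_2\}&2&\not\equiv0\bmod2\pi&1\\
-2\mu=-m&3&-\pi/2&2\\
-2\mu=-c_2<-c_1&3/2&-\pi/2&1\\
-2\mu=-c_1=-c_2&1/2&\pi/2&0
\end{array}
\]
There remains the case $2\mu=c_1<c_2$. In the variable $t=t_1$, the upper
half-plane is the first quadrant. By \eqref{Usplit},
$\Psi=iCt^3(1-C't+O(t^2))$ with $C,C'>0$. With $r=(\ep/C)^{1/3}$, the three small
solutions are
\[
re^{-i\pi/6}+O(r^2),\qquad re^{7i\pi/6}+O(r^2),\qquad ir-C'r^2/3+O(r^3).
\]
None of them lies in the first quadrant, so the number is $0$.

The lower side contributes the same numbers by conjugation. Noting that
$2\mu=c_1$ implies $m>\mu$, we obtain
\[
n_0=3\ \text{ if }m\leq\mu,\qquad n_0=4\ \text{ if }m>\mu,\ 2\mu\neq c_1,\qquad
n_0=2\ \text{ if }2\mu=c_1.
\]

\textbf{Step 3: the case $\ep=1$.} The solutions of $\Psi=1$ are the simple
solution $\la=0$, the points of $Z$, and some number $n_-$ of points of
$(-\min(\mu,m),0)$. We have $\Psi<1$ just to the left of $0$. At the other end of
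the interval, $\Psi\to0$ if $m\leq\mu$ and $\Psi\to+\infty$ if $m>\mu$. So $n_-$
is even in the first case and odd in the second. By Step 2, $Z$ has two points
if $2\mu\neq c_1$ and $n_-\leq1$, and it is empty otherwise.

At a negative solution we have $0<U<1$, so $H(\la/\mu)>1$. The convex function
$(z+2)^4-16(1+z)$ is non-positive at $z=-9/10$ and $z=0$. Hence
$\la<-9\mu/10$. Thus $n_-\geq1$ implies $\mu/m<10/9$.

Suppose that $\mu/m\leq7/8$. At a negative solution $\om^2=1+\la/\mu<1/10$ and
$|\la|/m<7/8$. By \eqref{K} and \eqref{series},
\[
\frac{K_0}H=\frac{2(1-\om^2)(1-3\om^2)}{\om(1+\om^2)^3}>2.9,\qquad
\la G'\leq\max_nn(7/8)^n<2.8.
\]
So $\la\Psi'=K_0-H\la G'>0$ at every negative solution, and $n_-\leq1$. \qed

\subsection{Proof of (2)}
Put $z=\la/\sqrt\ka$ and $\te=\si^w$, so that $t_{1,2}=\sqrt{1+ze^{\pm i\te}}$.
These functions extend continuously to the closed set
$\te_0\leq\te\leq\pi/2$, $|\arg z|\leq\pi-\te$. There $E\neq0$ by \eqref{Ezero}.
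Uniformly in $\te$, we have $V=1+O(z^2)$ as $z\to0$. As $z\to\infty$ we have
$E\sim(2\cos\te+1)z$ and $V=O(|z|^{1/2})$. Hence
\[
|V(\la)-1|\leq C_{\te_0}|\la|/\sqrt\ka\qquad(\la\in\Si_{\si^w,0}).
\]
On the other hand, with $\om=\sqrt{1+\la/\mu}$,
\[
H(\la/\mu)-1=\frac\la\mu\cdot\frac{\om^3+\om^2+3\om-1}{4\om(\om+1)}.
\]
The cubic has a root in $(0,1)$, which corresponds to $\la<0$. Its other two
roots have negative sum and positive product, hence negative real parts. So the
last fraction does not vanish for $|\arg\la|\leq\pi-\te_0$ or $\la=0$, and it
tends to infinity with $\la/\mu$. Therefore
$|H(\la/\mu)-1|\geq c_{\te_0}|\la|/\mu$. It follows that $Z$ is empty when
$\mu<c_{\te_0}\sqrt\ka/C_{\te_0}$. \qed

\section{Proof of Theorem \ref{th:st}}\label{sec:st}
Assume \eqref{pos} and $\si>\si_*$. Take $\de\geq1$ so large that
$\Si_{\si,\de}\times\{\ga\}$ is uniformly regular, and put
\[
M=\la+sA^2/\La(A,\la,\ga),\qquad A=|\xi'|.
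\]
We claim that $|M|\geq c(|\la|+A)$ after enlarging $\de$. By Lemma
\ref{le:symbol}, $sA^2/|\La|\leq C_1A$. This proves the claim for
$A\leq|\la|/(2C_1)$. For larger $A$ we have $(|\la|+|\ga|)/A^2\leq C/\de$, so
\eqref{hom} gives
\[
M=\la+\frac{sA}{2\mu}+O(A/\de).
\]
Since $|\la+a|\geq\sin(\si/2)(|\la|+a)$ for $a\geq0$, the claim follows. By Lemma
\ref{le:symbol}, the symbols $\la/M$ and $\xi_j/M$ now satisfy the hypothesis of
Lemma \ref{le:mik}. The corresponding multipliers commute with derivatives, so
they are $\CR$-bounded on $W^2_q$.

As in \cite{MM24}, we first solve without surface tension. Let $(\rho^1,\Bu^1)$
solve \eqref{res}, and extend $\zeta$ to $W^2_q$ by a fixed bounded operator. Put
\[
\widetilde\eta=M^{-1}(D')(\zeta-u^1_N),\qquad\eta=\widetilde\eta|_{\bdry}.
\]
The maps from $(\CF_\la\BF,\zeta)$ to $\la\widetilde\eta$ and to
$\pa_j\widetilde\eta$, $j<N$, are $\CR$-bounded into $W^2_q$. Taking traces gives
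the required bound for $(\eta,\la\eta)$. As $|\la|\geq1$, we also get an
$\CR$-bound for $J^1\De'\widetilde\eta$.

Let $(\rho^2,\Bu^2)$ solve \eqref{res} with data
$(0,0,s(\De'\widetilde\eta)\Bn,0)$. By \eqref{trace},
\[
\la\eta+u_N^2=M(D')\eta=\zeta-u_N^1\qquad\text{on $\bdry$}.
\]
So $(\rho^1+\rho^2,\Bu^1+\Bu^2,\eta)$ solves the problem with \eqref{st}. The
solution operators are compositions of the holomorphic $\CR$-bounded families
above and those of Corollary \ref{co:adm}. The case $n=1$ follows from Cauchy's
formula on a slightly larger sector. If all data vanish, \eqref{trace} gives
$M(D')\eta=0$. Then $\eta=0$, and $(\rho,\Bu)=0$ by Proposition \ref{pr:est}.

For the necessity, repeat the scaling argument of Subsection \ref{ss:main} with
$\eta(x')=-(R^2\la)^{-1}u_N(Rx',0)$ and $\zeta=0$. This adds
$s\la^{-1}(\De'u_N)(Rx)\Bn$ to the third entry of \eqref{scaled}. The new term is
of lower order in $R$ and disappears in the limit. We obtain \eqref{limit}
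again, and with it \eqref{pos} and $\si>\si_*$. \qed

\end{document}
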